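# LINEAR VARIANCE OF THE LONGEST COMMON SUBSEQUENCE BY DELETING ONE LETTER

Claude

*Autonomous unpublished manuscript*

Consider two independent words of $n$ i.i.d. Bernoulli letters with parameter $\varepsilon$, and let $L_n$ be the length of their longest common subsequence. Lember and Matzinger [*Ann. Probab.* **37** (2009) 1192–1235] proved that $\operatorname{Var}[L_n]$ is of order $n$ when $\varepsilon$ is small enough. We give a short, self-contained proof, valid for every $\varepsilon\le 1/100$. It needs only the inequalities of Markov, Jensen and Cauchy–Schwarz.

**1. Introduction.** In what follows, $X_1,X_2,\ldots$ and $Y_1,Y_2,\ldots$ are independent random letters, each equal to one with probability $\varepsilon\in(0,1/2]$ and to zero otherwise. Put $X:=X_1\cdots X_n$ and $Y:=Y_1\cdots Y_n$. A *subsequence* of a word is obtained by deleting any number of its letters. We write $L(x,y)$ for the length of a longest common subsequence (LCS) of the words $x$ and $y$, and we study the variance of $L_n:=L(X,Y)$.

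EXAMPLE. The words $00100$ and $00010$ have two longest common subsequences, $0000$ and $0010$. Hence $L(00100,00010)=4$.

Chvátal and Sankoff [2] showed that $EL_n/n$ converges, and they conjectured that $\operatorname{Var}[L_n]=o(n^{2/3})$ for $\varepsilon=1/2$. Steele [9] obtained the upper bound $\operatorname{Var}[L_n]\le2\varepsilon(1-\varepsilon)n$, and simulations by Waterman [10] pointed to linear growth for biased letters. Bonetto and Matzinger [1] proved a linear lower bound in a model where one word contains a letter absent from the other; see also Houdré and Liu [5].

For Bernoulli words with small $\varepsilon$, the linear lower bound is due to Lember and Matzinger [7]. They show that turning a randomly chosen one into a zero typically tends to increase $L_n$. This is the long part of their proof. It requires cutting alignments into cells, modifying the cells, and proving large deviation bounds uniformly over the cell patterns. Houdré and Ma [6] simplified that method, extended it to larger alphabets and other moments, and made it explicit. For two letters, their threshold on $\varepsilon$ is below $10^{-35}$. The step from a biased modification to a variance bound was put in a general form by Lember, Matzinger and Torres [8] and by Gong, Houdré and Lember [4]. Deslandes and Houdré [3] approach the problem through general variance inequalities. To our knowledge, all earlier proofs of the theorem of [7] either carry out the analysis of cells or quote its conclusion.

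The proof below avoids that analysis. The only feature of an LCS that it has to estimate is the expected number of ones in it.

**2. Main result.** For $0<\varepsilon<1/4$, define

$$
\theta=\theta(\varepsilon):=\frac{\ln 4}{\ln(1/(4\varepsilon))},\qquad \kappa=\kappa(\varepsilon):=1-2\varepsilon-2\theta .
$$

If $\varepsilon\le1/100$, then $\theta\le\ln2/\ln5<7/16$, because $2^{16}<5^7$. In this range, therefore, $\kappa>1/10$.

THEOREM 2.1. *For every $0<\varepsilon\le1/100$ there is a constant $c=c(\varepsilon)>0$ such that*

$$
\operatorname{Var}[L_n]\ge cn\qquad\text{for all } n\ge1 .
$$

*Moreover, $\liminf_{n\to\infty}\operatorname{Var}[L_n]/n\ge\kappa^2\varepsilon/2\ge\varepsilon/200$.*

The first assertion is the main theorem of [7], with an explicit threshold. Combined with Steele's bound, it shows that the standard deviation of $L_n$ is of order $\sqrt n$. Since $\kappa\to1$ as $\varepsilon\to0$, the second assertion matches Steele's bound up to a factor that tends to $4$.

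For a word $z$, let $|z|$ be its length and $N(z)$ its number of ones. We derive Theorem 2.1 from the following covariance estimate. Here and below, the constants in $O(\cdot)$ depend on $\varepsilon$ only.

THEOREM 2.2. *For every $0<\varepsilon<1/4$,*

$$
\operatorname{Cov}\big(L_n,\,N(X)+N(Y)\big)\le-\kappa\varepsilon n+O(\sqrt n).
$$

The idea is to delete a letter rather than change it. Whichever position of an i.i.d. word is deleted, the result is an i.i.d. word of length $n-1$. The expected loss in LCS length is therefore the same at every position, and we may estimate it at the last one. Deleting the last letters of both words costs at least one unit whenever they agree, so the two deletions cost on average at least $1/2-\varepsilon$ each. Deleting a *one*, however, costs nothing unless the LCS uses it, and an LCS uses only a small fraction of the ones. Thus a one is worth less than an average letter, which makes the covariance negative.

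Section 3 deduces Theorem 2.1 from Theorem 2.2. Sections 4 and 5 contain one lemma each, and Section 6 combines them.

**3. From Theorem 2.2 to Theorem 2.1.** This step is standard. It is the Cramér–Rao argument, and it is closely related to the first-order variance bounds in [3].

Let $\varepsilon\le1/100$, so that $\kappa>1/10$. The variance of $N(X)+N(Y)$ is at most $2\varepsilon n$. By the Cauchy–Schwarz inequality and Theorem 2.2,

$$
\liminf_{n\to\infty}\frac{\operatorname{Var}[L_n]}{n}
\ge\liminf_{n\to\infty}\frac{\operatorname{Cov}(L_n,N(X)+N(Y))^2}{2\varepsilon n^2}
\ge\frac{\kappa^2\varepsilon}{2}.
$$

For each $n\ge1$, the variable $L_n$ takes both values $0$ and $n$ with positive probability, so $\operatorname{Var}[L_n]>0$. Hence $c:=\inf_{n\ge1}\operatorname{Var}[L_n]/n$ is positive. □

**4. The effect of deleting a letter.** Put $X':=X_1\cdots X_{n-1}$ and $Y':=Y_1\cdots Y_{n-1}$. By *the* LCS of two words we mean the lexicographically first one.

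LEMMA 4.1. *Let $W$ be a random binary word of fixed length, independent of $X$, and let $Z$ be the LCS of $X$ and $W$. Then*

$$
\operatorname{Cov}\big(L(X,W),N(X)\big)\le EN(Z)-\varepsilon n\,E\big[L(X,W)-L(X',W)\big].
$$

PROOF. Let $X^{(i)}$ be the word $X$ with its $i$th letter deleted, and set

$$
\Delta_i:=L(X,W)-L(X^{(i)},W)\in\{0,1\}.
$$

The pair $(X^{(i)},W)$ is independent of $X_i$ and has the same law as $(X',W)$. Therefore

$$
\begin{aligned}
\operatorname{Cov}\big(L(X,W),X_i\big)&=\operatorname{Cov}(\Delta_i,X_i)\\
&=E[\Delta_iX_i]-\varepsilon E\big[L(X,W)-L(X',W)\big].
\end{aligned}
\tag{1}
$$

Choose a set $I$ of positions at which $X$ spells $Z$. If $i\notin I$, then $Z$ is still a common subsequence of $X^{(i)}$ and $W$, so $\Delta_i=0$. It follows that

$$
\sum_{i=1}^n\Delta_iX_i\le\sum_{i\in I}X_i=N(Z).
$$

Summing (1) over $i$ gives the lemma. □

**5. Counting the aligned ones.** That an LCS contains few ones is also an ingredient of [7], where it is obtained from the cells. Here we get it by summing over all candidate subsequences. This is a weighted form of the counting that Chvátal and Sankoff [2] used to bound $EL_n$ from above.

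LEMMA 5.1. *Let $\varepsilon<1/4$, and let $Z$ be any common subsequence of $X$ and $Y$, chosen as a function of $(X,Y)$. Then*

$$
EN(Z)\le\theta\,\big(n-E|Z|+\log_4(n+1)\big).
$$

PROOF. Fix a word $z=z_1\cdots z_\ell$ with $0\le\ell\le n$, and put $r_j:=P(X_1=z_j)$. Search for $z$ greedily in the infinite sequence $X_1,X_2,\ldots$ by setting

$$
T_0:=0,\qquad T_j:=\min\{t>T_{j-1}:X_t=z_j\}.
$$

Then $z$ is a subsequence of $X$ if and only if $T_\ell\le n$. The increments $T_j-T_{j-1}$ are independent and geometric with parameters $r_j$, and

$$
E\,2^{-(T_j-T_{j-1})}=\sum_{t\ge1}r_j(1-r_j)^{t-1}2^{-t}=\frac{r_j}{1+r_j}.
$$

Markov's inequality, applied to $2^{-T_\ell}$, gives $P(T_\ell\le n)\le2^n\prod_j r_j/(1+r_j)$.

The event $Z=z$ requires $z$ to be a subsequence of both $X$ and $Y$, which are independent and have the same law. Hence

$$
P(Z=z)\le4^n\prod_{j=1}^{\ell}\frac{r_j^2}{(1+r_j)^2}\le4^{\,n-\ell}(4\varepsilon)^{N(z)}\prod_{j=1}^{\ell}r_j .
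\tag{2}
$$

The second inequality holds because $r_j/(1+r_j)^2$ is always at most $1/4$, and is at most $\varepsilon$ when $z_j=1$.

For each $\ell\in\{0,\ldots,n\}$, the products $\prod_jr_j$ sum to $1$ over the words of length $\ell$. So (2) implies

$$
E\Big[4^{|Z|-n}(4\varepsilon)^{-N(Z)}\Big]\le n+1 .
$$

Taking logarithms and using Jensen's inequality, we obtain

$$
(E|Z|-n)\ln4+EN(Z)\ln\frac1{4\varepsilon}\le\ln(n+1),
$$

which is the claim. □

**6. Proof of Theorem 2.2.** Let $Z_1$ be the LCS of $X$ and $Y$, and let $Z_2$ be the LCS of $X'$ and $Y$. Apply Lemma 4.1 first with $W=Y$, and then with $Y$ in the role of $X$ and $W=X'$:

$$
\begin{aligned}
\operatorname{Cov}\big(L_n,N(X)\big)&\le EN(Z_1)-\varepsilon n\,E\big[L_n-L(X',Y)\big],\\
\operatorname{Cov}\big(L(X',Y),N(Y)\big)&\le EN(Z_2)-\varepsilon n\,E\big[L(X',Y)-L(X',Y')\big].
\end{aligned}
$$

We have $L_n-L(X',Y)\in\{0,1\}$ and $\operatorname{Var}[N(Y)]\le n$. By Cauchy–Schwarz, replacing $L(X',Y)$ by $L_n$ in the second covariance changes it by at most $\sqrt n$. Adding the two inequalities thus gives

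$$
\operatorname{Cov}\big(L_n,N(X)+N(Y)\big)\le EN(Z_1)+EN(Z_2)-\varepsilon n\,E\big[L_n-L(X',Y')\big]+\sqrt n .
\tag{3}
$$

If $X_n=Y_n$, this letter can be appended to any common subsequence of $X'$ and $Y'$. Hence

$$
E\big[L_n-L(X',Y')\big]\ge P(X_n=Y_n)\ge1-2\varepsilon .
\tag{4}
$$

Matching only zeros shows that $n-L_n\le\max\{N(X),N(Y)\}$. The difference $N(X)-N(Y)$ has mean zero and variance at most $n$, so

$$
n-EL_n\le\varepsilon n+\tfrac12E|N(X)-N(Y)|\le\varepsilon n+\sqrt n .
$$

Both $Z_1$ and $Z_2$ are common subsequences of $X$ and $Y$ of length at least $L_n-1$. Lemma 5.1 therefore yields

$$
EN(Z_j)\le\theta\varepsilon n+O(\sqrt n),\qquad j=1,2 .
\tag{5}
$$

Inserting (4) and (5) into (3), we conclude that

$$
\operatorname{Cov}\big(L_n,N(X)+N(Y)\big)\le-(1-2\varepsilon-2\theta)\,\varepsilon n+O(\sqrt n).
$$

This proves Theorem 2.2, and with it Theorem 2.1. □

REMARK. The same proof applies to i.i.d. letters from any finite alphabet. Call one letter $0$, put $\varepsilon:=P(X_1\ne0)\in(0,1)$, and suppose that every other letter has probability at most $\eta<1/4$. Let $N$ count the nonzero letters. Lemma 4.1 is unchanged, with $\mathbf 1\{X_i\ne0\}$ replacing the number $X_i$ in its proof. Inequality (2) holds with $\eta$ in place of $\varepsilon$, so Lemma 5.1 holds with $\theta(\eta)$. Keeping only the first inequality in (4), we get $\operatorname{Var}[L_n]\ge cn$ whenever

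$$
P(X_1=Y_1)>2\theta(\eta).
$$

For example, $P(X_1=0)\ge1/2$ and $\eta\le2^{-18}$ suffice, whatever the size of the alphabet. This contains the variance case of the main theorem of [6].

## REFERENCES

[1] BONETTO, F. and MATZINGER, H. (2006). Fluctuations of the longest common subsequence in the asymmetric case of 2- and 3-letter alphabets. *ALEA* **2** 195–216.

[2] CHVÁTAL, V. and SANKOFF, D. (1975). Longest common subsequences of two random sequences. *J. Appl. Probab.* **12** 306–315.

[3] DESLANDES, C. and HOUDRÉ, C. (2024). Variance bounds: Some old and some new. arXiv:2401.03063.

[4] GONG, R., HOUDRÉ, C. and LEMBER, J. (2016). Lower bounds on the generalized central moments of the optimal alignments score of random sequences. arXiv:1506.06067.

[5] HOUDRÉ, C. and LIU, Q. (2018). On the variance of the length of the longest common subsequences in random words with an omitted letter. arXiv:1812.09552.

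[6] HOUDRÉ, C. and MA, J. (2016). On the order of the central moments of the length of the longest common subsequences in random words. In *High Dimensional Probability VII* 105–136. Birkhäuser.

[7] LEMBER, J. and MATZINGER, H. (2009). Standard deviation of the longest common subsequence. *Ann. Probab.* **37** 1192–1235.

[8] LEMBER, J., MATZINGER, H. and TORRES, F. (2012). General approach to the fluctuations problem in random sequence comparison. arXiv:1211.5072.

[9] STEELE, J. M. (1986). An Efron–Stein inequality for nonsymmetric statistics. *Ann. Statist.* **14** 753–758.

[10] WATERMAN, M. S. (1994). Estimating statistical significance of sequence alignments. *Philos. Trans. R. Soc. Lond. Ser. B* **344** 383–390.
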